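\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Hypergroup structures on graphs]{A classification of the finite graphs that carry a hypergroup structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite connected graph, regarded as a compact topological space. When $K$ has no branch points, the hypergroup structures on $K$ were studied by Schwartz and Zeuner: a circle carries only its group structure, while an interval carries many structures, all with the identity at an endpoint. We solve the existence problem for all graphs: $K$ is a hypergroup with identity $e$ if and only if $K$ is a circle or $e$ is a leaf. In particular, every finitely generated free group is the fundamental group of a compact commutative hypergroup. The characters of our hypergroups are the eigenfunctions of a metric graph with generic edge lengths, to which a Bessel operator of large dimension is attached. Their product formula is shown to be positive by factoring Bessel functions into short-time wave propagators.
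\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact metric space. A \emph{hypergroup structure} on $K$, in the sense of Jewett \cite{J,BH}, is an associative bilinear operation $*$ on the finite Borel measures on $K$ with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} For $x,y\in K$, the product $\delta_x*\delta_y$ is a probability measure, which depends weakly continuously on $(x,y)$, and $\mu*\mu'=\iint\delta_x*\delta_y\,\dd\mu(x)\,\dd\mu'(y)$.
\item\label{A2} The map $(x,y)\mapsto\supp(\delta_x*\delta_y)$ is continuous for the Hausdorff distance.
\item\label{A3} There is $e\in K$, the \emph{identity}, such that $\delta_e*\delta_x=\delta_x*\delta_e=\delta_x$ for all $x$.
\item\label{A4} There is a continuous involution $x\mapsto x^-$ of $K$ such that $(\delta_x*\delta_y)^-=\delta_{y^-}*\delta_{x^-}$, and $e\in\supp(\delta_x*\delta_y)$ if and only if $y=x^-$.
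\end{enumerate}
The structure is \emph{hermitian} if the involution is trivial; it is then commutative. Compact groups, their double coset spaces and their spaces of conjugacy classes are hypergroups. Other examples come from positive product formulas for special functions, such as that of Gasper \cite{G} for Jacobi polynomials.

A basic structural problem is to decide which spaces carry a hypergroup structure. The two elementary obstructions to a group structure are not available. Translations are not homeomorphisms, so $K$ need not be homogeneous. There is no multiplication map $K\times K\to K$ either, so the usual proof that the fundamental group is abelian does not apply. Nevertheless, the axioms do restrict the topology. For one-dimensional manifolds this was discovered by Schwartz \cite{Sch} and Zeuner \cite{Z}, and in the compact case one has the following result (see also \cite[Section 3.4]{BH}).

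\begin{thm}[\cite{Z}]\label{thm:zeuner}
Every hypergroup structure on a circle is a group structure. Every hypergroup structure on a compact interval is hermitian, and its identity is an endpoint.
\end{thm}

On the interval there is a large supply of examples, attached to Sturm--Liouville operators \cite{AT,BaH,M}. Hypergroups on the two-dimensional torus are studied in \cite{V}, and the difficulty of constructing convolutions from differential operators on spaces other than intervals is discussed in \cite{SGY}.

By a \emph{graph} we mean a compact connected one-dimensional polyhedron. The \emph{degree} of a point is the number of branches issuing from it, and a \emph{leaf} is a point of degree one. As far as we know, it was not known which graphs with branch points carry a hypergroup structure. Our main result gives the complete answer.

\begin{thm}\label{thm:main}
Let $K$ be a graph and $e\in K$. There is a hypergroup structure on $K$ with identity $e$ if and only if $K$ is a circle or $e$ is a leaf. In the second case the structure can be chosen hermitian.
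\end{thm}

Thus the figure eight and the complete graph on four vertices carry no hypergroup structure, but each of them does as soon as one pendant edge is added. Since this operation does not change the homotopy type, we obtain the following.

\begin{cor}
Every graph is a deformation retract of a compact commutative hypergroup. In particular, every finitely generated free group is the fundamental group of such a hypergroup.
\end{cor}

The substantial part of Theorem \ref{thm:main} is the existence statement, which we prove in a more precise form. Let $X$ be a graph with a leaf $p$, subdivided so that no edge is a loop. Number the edges $1,\dots,N$, with edge $1$ starting at $p$, and give edge $j$ a length $l_j\in(1,2)$ and the weight $w_j=2^{j-1}$. For an integer $\nu\geq3$, glue the interval $I=[0,\nu]$ to $X$ by identifying $\nu$ with $p$. This gives a metric graph $K_\nu=I\cup X$, and the pair $(K_\nu,0)$ is homeomorphic to $(X,p)$. We equip $K_\nu$ with the measure
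\begin{equation}\label{eq:measure}
\dd m=(x/\nu)^{\nu-1}\,\dd x\ \text{ on } I,\qquad \dd m=w_j\,\dd x\ \text{ on edge } j,
\end{equation}
and denote by $L$ the self-adjoint operator on $L^2(m)$ with quadratic form $\int|f'|^2\,\dd m$.

\begin{thm}\label{thm:precise}
For almost every $l\in(1,2)^N$ and every sufficiently large multiple $\nu$ of $3$, the following holds. The eigenvalues of $L$ are simple, and the eigenfunctions $\chi_k$ can be normalised so that $\chi_k(0)=1$. There is a hermitian hypergroup structure on $K_\nu$, with identity $0$, such that
\begin{equation}\label{eq:product}
\chi_k(x)\chi_k(y)=\int\chi_k\,\dd(\delta_x*\delta_y)\qquad\text{for all } x,y\in K_\nu \text{ and all } k.
\end{equation}
\end{thm}

\subsection*{Proof strategy}

Formally, \eqref{eq:product} asks for the positivity of the symmetric kernel
\begin{equation}\label{eq:triple}
\sum_k\|\chi_k\|_2^{-2}\,\chi_k(x)\chi_k(y)\chi_k(z),
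\end{equation}
which is called the hypergroup property in \cite{BaH}. On an interval this is usually proved by a maximum principle for a wave equation \cite{W,C,AT}. That argument breaks down at a branch point, where some of the reflected waves change sign. We use it only on $I$, and it reduces the problem to the case where $x,y\in X$. There are then three ranges for $z$.

If $z\in I$, then \eqref{eq:triple} is the kernel of $j_\nu(z\sqrt L)$, where $j_\nu$ is the Fourier transform of the normalised measure on the unit sphere of $\RR^\nu$. By splitting $\RR^\nu$ into three-dimensional blocks, we write this operator as an average of products of $\nu/3$ operators $\sin(t\sqrt L)/(t\sqrt L)$. When $z$ is at most a small multiple of $\sqrt\nu$, all the times $t$ are so short that each factor sees at most one vertex, and then each factor preserves positivity. For the remaining $z\in I$, the kernel is uniformly close to a heat kernel, which is bounded below.

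If $z\in X$, we show that the constant term of \eqref{eq:triple} dominates all the others. The Cauchy data of $\chi_k$ at $p$ are values of Bessel functions, and are very small. What has to be excluded is an eigenfunction that is large somewhere on $X$, for instance along a cycle, and almost invisible from $p$. For generic edge lengths we prove that this amplification is at most polynomial in the frequency, so that it is absorbed by taking $\nu$ large.

\subsection*{Structure of the paper}

Section \ref{s:identity} contains the necessity part of Theorem \ref{thm:main}. In Section \ref{s:graphs} we prove the polynomial bound just mentioned. Section \ref{s:bessel} collects the estimates for $L$ that we need. In Section \ref{s:product} we prove the product formula, determine the supports of the measures in it, and deduce Theorems \ref{thm:precise} and \ref{thm:main}.

\subsection*{Some remarks and open questions}

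The proof gives no explicit value of $\nu$, because it uses the \L ojasiewicz inequality. We do not treat noncompact graphs.

It is natural to ask whether every compact connected polyhedron becomes a hypergroup once a pendant edge is attached. The main obstacle to extending our argument is that we have no analogue of Proposition \ref{prop:obs} in higher dimension. The existence problem for closed manifolds, where the identity cannot be placed at a singular point, is not touched by our method.

\subsection*{Notation}

Functions are real-valued unless otherwise stated. On a metric graph, $d$ is the path distance, and $B(x,r)$ and $\overline B(x,r)$ are the open and closed balls. On $K_\nu$ we write $|x|=d(0,x)$, so that $|x|=x$ on $I$. We write $a\lesssim b$ if $a\leq Cb$, where $C$ may depend on $X$ and $l$, but not on $\nu$; any further dependence is shown by a subscript.

\section{Hypergroups on graphs and their identity elements}\label{s:identity}

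The following connectedness argument is in the spirit of the one used in \cite{Z} for the line and the circle.

\begin{prop}\label{prop:necessity}
If a graph $K$ carries a hypergroup structure whose identity $e$ is not a leaf, then $K$ is a circle.
\end{prop}

\begin{proof}
Write $S(x,y)=\supp(\delta_x*\delta_y)$. Let $U$ be a small star-shaped open neighbourhood of $e$, so that $U\setminus\{e\}$ is a disjoint union of open arcs $U_1,\dots,U_r$, with $r\geq2$. By \ref{A4} we have $e^-=e$. By \ref{A2} there is a connected open neighbourhood $V_0$ of $e$ such that $V_0\cup V_0^-\subseteq U$ and $S(x,y)\subseteq U$ for $x,y\in V_0$. Then $V=V_0\cap V_0^-$ is a star with open branches $V_i=V\cap U_i$, and the involution permutes them: $V_i^-=V_{\sigma(i)}$. For $x\in V$ let $[e,x]$ be the arc from $e$ to $x$ in $V$; note that $[e,x]^-=[e,x^-]$.

For $x,y\in V$ with $y\neq x^-$, the compact set $S(x,y)$ lies in $U_1\cup\dots\cup U_r$. By \ref{A2}, the set $J(x,y)$ of the indices $i$ for which $S(x,y)$ meets $U_i$ is therefore locally constant on such pairs. Let $x\in V_i$ and $y\in V_j$. Moving $y$, or $x$, to $e$, we find that
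\begin{equation}\label{eq:J}
J(x,y)=\{i\}\ \text{ if } x^-\notin[e,y],\qquad J(x,y)=\{j\}\ \text{ if } y^-\notin[e,x].
\end{equation}
If $j\neq\sigma(i)$, then both conditions hold, and so $j=i$. Thus every $j\neq i$ equals $\sigma(i)$. It follows that $r=2$ and that $\sigma$ exchanges the two branches.

Fix $x\in V\setminus\{e\}$ and let $y$ tend to $x^-$. By \eqref{eq:J}, the set $S(x,y)$ lies in one of $U_1,U_2$ when $y$ approaches from one side, and in the other when $y$ approaches from the other side. Hence $S(x,x^-)\subseteq U\cap\overline{U_1}\cap\overline{U_2}=\{e\}$. So the closed set
\[
G=\{x\in K:\delta_x*\delta_{x^-}=\delta_{x^-}*\delta_x=\delta_e\}
\]
contains $V$.

Let $x\in G$ and $y\in K$. Since $\delta_{x^-}*(\delta_x*\delta_y)=\delta_y$, every $z\in S(x,y)$ satisfies $\delta_{x^-}*\delta_z=\delta_y$, that is, $\delta_z=\delta_x*\delta_y$. Thus left convolution by $\delta_x$ is induced by a homeomorphism of $K$, which sends $e$ to $x$ and maps $G$ into itself. Consequently $G$ is open, and $G=K$. Every point of $K$ then has the same degree as $e$, namely $2$.
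\end{proof}

\section{Metric graphs and their eigenfunctions}\label{s:graphs}

Let $X$, $p$ and the weights $w_j$ be as in the introduction. A function satisfies the \emph{vertex conditions} at a vertex $v$ if it is continuous at $v$ and $\sum_jw_j\partial_ju(v)=0$, where the sum is over the edges at $v$ and $\partial_j$ is the derivative along edge $j$, directed away from $v$. The weights are chosen so that no nonempty sum $\sum\pm w_j$ over distinct indices vanishes.

\subsection{Solutions that vanish on the first edge}

Let $\theta\in\TT^N=(\RR/2\pi\mathbb Z)^N$, and let $S$ be a union of closed edges of $X$. Parametrise edge $j$ by $[0,\theta_j]$. We denote by $V_S(\theta)$ the space of families
\[
u_j(s)=a_j\cos s+b_j\sin s,
\]
indexed by the edges of $S$, that satisfy the vertex conditions of the graph $S$ at all its vertices. These are linear conditions on the $(a_j,b_j)$, with coefficients polynomial in the $\cos\theta_j$ and $\sin\theta_j$. Reversing an edge only changes $(a_j,b_j)$ by an orthogonal map, so we may orient the edges as we please. The set
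\[
Z=\{\theta\in\TT^N:\text{there is } u\in V_X(\theta)\text{ with } u\neq0,\ u_1=0\}
\]
is a compact semialgebraic subset of $\TT^N\subseteq\RR^{2N}$.

The next lemma is a weighted version of the genericity theorems of Friedlander \cite{F} and Berkolaiko and Liu \cite{BL}. Like theirs, the proof varies the edge lengths; for the description of the normal vector, compare \cite{CdV}.

\begin{lm}\label{lm:codim}
The set $Z$ is empty or has dimension at most $N-2$.
\end{lm}

\begin{proof}
For a subgraph $S$ and a vertex $v$ of $S$, let $Z_{S,v}$ be the set of those $\theta$ for which some $u\in V_S(\theta)$ vanishes at $v$ and has $u_j\neq0$ for every edge $j$ of $S$. These finitely many semialgebraic sets cover $Z$. Indeed, given $u$ as in the definition of $Z$, let $S$ be the union of the edges with $u_j\neq0$, and let $v$ be a vertex of $S$ that lies on an edge outside $S$.

Suppose that some $Z_{S,v}$ has dimension at least $N-1$. Then it contains a piece $\Gamma$ of smooth hypersurface \cite[Section 2.9]{BCR}. After shrinking $\Gamma$, we may assume that $\dim V_S(\theta)$ is constant on $\Gamma$, so that these spaces form a smooth vector bundle.

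Take a smooth curve $\theta(\tau)$ in $\Gamma$ and a smooth section $u(\tau)$ along it. A dot denotes the derivative at $\tau=0$, and $\dot u_j(s)=\dot a_j\cos s+\dot b_j\sin s$. At each end of each edge, let $P$ be the value of $u$ and $P'$ its derivative into the edge. By the vertex conditions, the sum of $w_j(P\dot P'-P'\dot P)$ over all ends is zero. The initial end of edge $j$ contributes $w_j$ times the constant Wronskian $u_j\dot u_j'-u_j'\dot u_j$. The terminal end contributes the opposite quantity, plus $w_j(u_j^2+u_j'^2)\dot\theta_j$. Hence
\[
\sum_jw_j(a_j^2+b_j^2)\,\dot\theta_j=0.
\]
In other words, for all $\theta\in\Gamma$ and $u\in V_S(\theta)$, the vector $n(u)$ with entries $w_j(a_j^2+b_j^2)$ on $S$, and zero elsewhere, is normal to $\Gamma$ at $\theta$.

We claim that $\dim V_S(\theta)=1$. Since $\theta\in Z_{S,v}$, the normal line is spanned by a vector whose entries on $S$ are all positive. So the quadratic forms $a_j^2+b_j^2$ on $V_S(\theta)$ are positive multiples of a single positive definite form. If $u,\tilde u$ were orthonormal for this form, we would have $u_j(s)+i\tilde u_j(s)=c_j\ee^{\pm is}$ with $c_j\neq0$ on every edge of $S$. The vertex conditions for $u+i\tilde u$ at any vertex would then give $\sum\pm w_j=0$, which is impossible. This proves the claim, and shows that all elements of $V_S(\theta)$ vanish at $v$ when $\theta\in\Gamma$.

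Now fix $\theta\in\Gamma$ and a nonzero $u\in V_S(\theta)$. Orient the edges of $S$ at $v$ so that they end at $v$, and for these edges put $d_j=u_j'(\theta_j)$. Then $d_j^2=a_j^2+b_j^2\neq0$ and $\sum w_jd_j=0$. Define $\dot\theta_j=1/d_j$ for these edges, and $\dot\theta_j=0$ for all others. We have $n(u)\cdot\dot\theta=\sum w_jd_j=0$, so $\dot\theta$ is the velocity of a curve in $\Gamma$. Extend $u$ to a section along this curve, and differentiate the vertex conditions. At the vertices other than $v$, we find that $\dot u$ satisfies the same conditions. At $v$, the identities $u_j(\theta_j)=0$ and $\sum w_ju_j'(\theta_j)=0$ give
\[
\dot u_j(\theta_j)=-d_j\dot\theta_j=-1,\qquad \sum w_j\dot u_j'(\theta_j)=\sum w_ju_j(\theta_j)\dot\theta_j=0.
\]
So $\dot u$ belongs to $V_S(\theta)$ and does not vanish at $v$, a contradiction.
\end{proof}

\subsection{A polynomial bound for generic lengths}

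\begin{prop}\label{prop:obs}
For almost every $l\in(1,2)^N$ there is $M\geq0$ with the following property. If $\lambda\geq0$, and $u$ satisfies $-u''=\lambda^2u$ on the edges of $X$ and the vertex conditions at all vertices other than $p$, then
\[
\sup_X|u|\lesssim(1+\lambda)^M\bigl(|u(p)|+|u'(p)|\bigr).
\]
\end{prop}

\begin{proof}
We set $\dist(\cdot,Z)=1$ if $Z$ is empty. A compact semialgebraic set of dimension $k$ can be covered by $O(\varepsilon^{-k})$ balls of radius $\varepsilon$ \cite[Chapter 5]{YC}. So, by Lemma \ref{lm:codim}, the $\varepsilon$-neighbourhood of $Z$ has measure $O(\varepsilon^2)$. For $\lambda\geq a>0$, the image of Lebesgue measure on $(1,2)^N$ under $l\mapsto\lambda l\in\TT^N$ has density at most $(1+1/a)^N$. Using an $\varepsilon$-net of values of $\lambda$, we deduce that
\[
\bigl|\{l:\dist(\lambda l,Z)<\varepsilon\text{ for some }\lambda\in[a,a+1]\}\bigr|\leq C(1+1/a)^N\varepsilon
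\]
for $0<\varepsilon\leq1$, where $C$ depends only on $Z$ and $N$. Letting $\varepsilon\to0$ shows that, for almost every $l$, we have $\lambda l\notin Z$ for all $\lambda>0$. Taking $a=1,2,\dots$ and $\varepsilon=a^{-2}$, the Borel--Cantelli lemma shows that, for almost every $l$, there is $\Lambda\geq1$ such that $\dist(\lambda l,Z)\geq\lambda^{-2}$ for $\lambda\geq\Lambda$. Fix $l$ with both properties.

Let $D(\theta)$ be the matrix of the linear system in the $(a_j,b_j)$ that consists of the vertex conditions away from $p$ and the equations $a_1=b_1=0$. Its least singular value $\sigma(\theta)$ is a continuous semialgebraic function on $\TT^N$ with zero set $Z$. By the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}, we have $\sigma(\theta)\gtrsim\dist(\theta,Z)^{M/2}$ for some $M$. Write $u=a_j\cos\lambda s+b_j\sin\lambda s$ on edge $j$. The only entries of $D(\lambda l)(a,b)$ that can be nonzero are $u(p)$ and $u'(p)/\lambda$. This gives the estimate for $\lambda\geq\Lambda$.

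For $0\leq\lambda\leq\Lambda$, use instead the basis $\cos\lambda s$, $\lambda^{-1}\sin\lambda s$. The matrix of the same system is then continuous on $[0,\Lambda]$. It is injective for $\lambda>0$, because $\lambda l\notin Z$. It is also injective for $\lambda=0$, because integration by parts then gives $\int_X|u'|^2\,\dd m=0$ for a solution with $u(p)=0$. Compactness completes the proof.
\end{proof}

From now on we fix $l$ as in Proposition \ref{prop:obs}.

\section{The Bessel extension of a metric graph}\label{s:bessel}

\subsection{Bessel functions in large dimension}

For an integer $\nu\geq3$, let $\omega$ be uniformly distributed on the unit sphere of $\RR^\nu$, and put $j_\nu(s)=\EE\cos(s\,\xi\cdot\omega)$, where $\xi$ is any unit vector. The functions $j_\nu(\lambda x)$ are the characters of Kingman's convolution on the half-line \cite{K}. They are the regular solutions of $-u''-(\nu-1)u'/x=\lambda^2u$ with $u(0)=1$. The function $j_\nu$ and all its derivatives are bounded by $1$, and
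\[
j_3(s)=\frac{\sin s}{s},\qquad j_\nu'(s)=-\frac s\nu\,j_{\nu+2}(s).
\]

\begin{lm}\label{lm:bessel}
If $\nu=3n$ and we write $\omega=(\omega_1,\dots,\omega_n)\in(\RR^3)^n$, then
\begin{equation}\label{eq:factor}
j_\nu(s)=\EE\prod_{i=1}^nj_3\bigl(s|\omega_i|/\sqrt n\bigr).
\end{equation}
Moreover, for every positive integer $r$,
\begin{equation}\label{eq:gauss}
\lim_{\nu\to\infty}\ \sup_{s\geq0}\ (1+s)^r\,\bigl|j_\nu(\sqrt\nu\,s)-\ee^{-s^2/2}\bigr|=0.
\end{equation}
\end{lm}

\begin{proof}
Take $\xi=n^{-1/2}(\xi_0,\dots,\xi_0)$, with $\xi_0$ a unit vector of $\RR^3$. Conditionally on the norms $|\omega_i|$, the directions of the $\omega_i$ are independent and uniform. This gives \eqref{eq:factor}.

The function $j_\nu(\sqrt\nu\,s)$ is the Fourier transform of the probability density $c_\nu(1-y^2/\nu)_+^{(\nu-3)/2}$, and $c_\nu\to(2\pi)^{-1/2}$. The derivatives of this density up to order $r$ converge pointwise to those of the Gaussian density. For large $\nu$ they are bounded by $C_r(1+|y|)^r\ee^{-y^2/4}$, so they also converge in $L^1$. This gives \eqref{eq:gauss}.
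\end{proof}

\subsection{The operator and its eigenfunctions}

We write $K=K_\nu$. By \eqref{eq:measure} we have $m(I)=1$, so $m(K)$ does not depend on $\nu$. The form domain of $L$ consists of the locally absolutely continuous functions $f$ on $K\setminus\{0\}$ with $f,f'\in L^2(m)$. On $I$, these are the profiles of the radial $H^1$ functions on the ball of radius $\nu$ in $\RR^\nu$, and $L$ acts as the radial Laplacian. On the edges of $X$ it acts as $-\partial_x^2$. Functions in its domain satisfy the vertex conditions away from $p$, and are $C^1$ across $p$.

By Rellich's theorem, $L$ has discrete spectrum $0=\lambda_0^2<\lambda_1^2\leq\cdots$. Comparison with the Neumann problems on the ball and on the edges gives $\lambda_k\gtrsim_\nu k^{1/\nu}$. Let $(\phi_k)$ be a corresponding orthonormal basis of eigenfunctions.

\begin{prop}\label{prop:eigen}
The eigenvalues of $L$ are simple, and $\phi_k(0)\neq0$. The functions $\chi_k=\phi_k/\phi_k(0)$ satisfy $\chi_k(x)=j_\nu(\lambda_kx)$ on $I$, and
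\begin{equation}\label{eq:small}
\lim_{\nu\to\infty}\ \sup_{k\geq1}\ \sup_{x\in X}\ (1+\lambda_k^2)\,|\chi_k(x)|=0.
\end{equation}
\end{prop}

\begin{proof}
On $I$, an eigenfunction $\phi$ with eigenvalue $\lambda^2$ is the profile of a radial $H^1$ solution of the Helmholtz equation. So it equals $\phi(0)j_\nu(\lambda x)$. If $\phi(0)=0$, then $\phi=0$ by Proposition \ref{prop:obs}. This proves all assertions except \eqref{eq:small}.

Let $g=\phi_1-\phi_1(p)$. Since $m([0,x])=(x/\nu)^\nu\leq(x/\nu)^{\nu-1}$, integration by parts gives
\[
\int_Ig^2\,\dd m\leq2\int_I|gg'|\,\dd m,\qquad\text{whence}\qquad\int_Ig^2\,\dd m\leq4\int_Ig'^2\,\dd m.
\]
Also $\int_Xg^2\,\dd m\lesssim\int_Xg'^2\,\dd m$. As $\phi_1$ has mean zero, $1\leq\|g\|_2^2\lesssim\lambda_1^2$. So $\lambda_k\gtrsim1$ for all $k\geq1$.

The Cauchy data of $\chi_k$ at $p$ are $j_\nu(\nu\lambda_k)$ and $-\lambda_k^2j_{\nu+2}(\nu\lambda_k)$. Fix an integer $r\geq M+4$. By Proposition \ref{prop:obs} and \eqref{eq:gauss}, for large $\nu$ and all $k\geq1$,
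\[
(1+\lambda_k^2)\sup_X|\chi_k|\lesssim(1+\lambda_k)^{M+4}(\sqrt\nu\,\lambda_k)^{-r}\lesssim\nu^{-r/2}.\qedhere
\]
\end{proof}

In what follows $\nu$ is so large that $|\chi_k|\leq1$ on $K$ for all $k$, and $\nu>\max\{5,\diam X\}$.

Let $\Cc$ be the space of functions on $K$ that are smooth on $I$ and on each edge, and constant near each vertex, including $0$ and $p$. Every nonnegative continuous function is a uniform limit of nonnegative elements of $\Cc$, and $L\Cc\subseteq\Cc$. Since $j_\nu\geq\cos1$ on $[0,1]$, we have $\|\chi_k\|_2\gtrsim_\nu(1+\lambda_k)^{-\nu/2}$. Consequently every $f\in\Cc$ has a uniformly convergent expansion
\begin{equation}\label{eq:expansion}
f=\sum_kc_k(f)\chi_k,\qquad\text{with}\quad\sum_k(1+\lambda_k)^r|c_k(f)|<\infty\ \text{ for all } r.
\end{equation}

\subsection{Heat and wave propagators}

For $f$ in the form domain and $x,y\in X$, we have $f(x)^2\lesssim\|f\|_2^2+\|f'\|_2^2$ and $|f(x)-f(y)|^2\leq d(x,y)\|f'\|_2^2$. By duality,
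\begin{equation}\label{eq:sobolev}
\sum_k\frac{\phi_k(x)^2}{1+\lambda_k^2}\lesssim1,\qquad\sum_k\frac{|\phi_k(x)-\phi_k(y)|^2}{1+\lambda_k^2}\leq d(x,y)\qquad(x,y\in X).
\end{equation}
We regard $L^2(X)$ as a subspace of $L^2(m)$. The first inequality implies that
\begin{equation}\label{eq:kernel}
|\langle F(\sqrt L)g,h\rangle|\lesssim\sup_k\,(1+\lambda_k^2)|F(\lambda_k)|\ \|g\|_1\|h\|_1\qquad(g,h\in L^2(X)).
\end{equation}

\begin{lm}\label{lm:heat}
For $t\geq1/96$ and nonnegative $g,h\in L^2(X)$, we have $\langle\ee^{-tL}g,h\rangle\gtrsim\|g\|_1\|h\|_1$.
\end{lm}

\begin{proof}
Let $H_t(x,y)=\sum_k\ee^{-t\lambda_k^2}\phi_k(x)\phi_k(y)\geq0$ be the heat kernel, and let $s=1/576$. The term $k=0$ gives $H_s(x,x)\geq1/m(K)$. By \eqref{eq:sobolev}, we have $|H_s(x,x)-H_s(x,y)|\lesssim d(x,y)^{1/2}$ on $X\times X$. So $X$ is a finite union of nondegenerate arcs $J$, independent of $\nu$, such that $H_s\gtrsim1$ on each $J\times J$.

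Let $L_X$ be the operator on $X$ with the same form and the Dirichlet condition at $p$; it does not depend on $\nu$. By domain monotonicity, $\ee^{-sL}$ dominates $\ee^{-sL_X}$, and the latter is positivity improving because $X\setminus\{p\}$ is connected (see \cite[Chapter 2]{O}). Thus, for $x\in J$ and $y\in J'$,
\[
H_{3s}(x,y)\gtrsim\langle\ee^{-sL}\ind_J,\ind_{J'}\rangle\geq\langle\ee^{-sL_X}\ind_J,\ind_{J'}\rangle\gtrsim1.
\]
For $t\geq6s$ and $x,y\in X$, the semigroup property and the spectral theorem now give
\[
H_t(x,y)\gtrsim\langle\ee^{-(t-6s)L}\ind_X,\ind_X\rangle\geq m(X)^2/m(K).\qedhere
\]
\end{proof}

The wave equation for $L$ has propagation speed at most $1$. This follows from the usual energy argument, since the energy fluxes at each vertex add up to zero. Hence the operators
\[
W_t=\frac{\sin(t\sqrt L)}{\sqrt L}=t\,j_3(t\sqrt L)\qquad\text{and}\qquad j_\nu(t\sqrt L)
\]
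enlarge supports by at most $t$. For short times we also have a lower bound.

\begin{lm}\label{lm:wave}
If $0<t\leq1/4$, $|x|\geq\nu/2$ and $f\in L^2(m)$ is nonnegative, then
\[
W_tf(x)\gtrsim\int_{B(x,t)}f\,\dd m.
\]
\end{lm}

\begin{proof}
Since $W_t$ maps $L^2(m)$ boundedly to the form domain, we may assume that $f\in\Cc$. Let $u(t,x)=W_tf(x)$. If $\overline B(x,t)$ lies in the interior of an edge of $X$, the claim is d'Alembert's formula.

Suppose that $\overline B(x,t)$ contains a vertex $v\neq p$ of $X$. Let $u_j(t,r)$, $0\leq r<1$, be the restrictions of $u$ to the edges at $v$, where $r$ is the distance from $v$, and let $w$ be the sum of the weights of these edges. The mean $\bar u=w^{-1}\sum w_ju_j$ solves the one-dimensional wave equation with the Neumann condition at $r=0$, and each $u_j-\bar u$ solves it with the Dirichlet condition. By reflection, the kernel of $W_t$ with respect to $m$, between the point $r$ of edge $i$ and the point $r'$ of edge $j$, is
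\[
\frac{\delta_{ij}}{2w_i}\bigl(\ind_{|r-r'|<t}-\ind_{r+r'<t}\bigr)+\frac1w\,\ind_{r+r'<t}.
\]
This is at least $1/(2w)$ on the ball, and vanishes outside it.

In the remaining case, $\overline B(x,t)$ lies in the interior of the path $[0,\nu+l_1]$ formed by $I$ and edge $1$. There $m$ has density $A(y)=\min\{y/\nu,1\}^{2\gamma}$, where $\gamma=(\nu-1)/2$. The function $v=\sqrt A\,u$ satisfies $v_{tt}-v_{yy}=-qv$, where $q$ is the measure
\[
q=\gamma(\gamma-1)y^{-2}\ind_{y<\nu}\,\dd y-(\gamma/\nu)\,\delta_\nu.
\]
By Duhamel's formula, at the points $(\tau,y)$ of the backward light cone of $(t,x)$,
\[
v(\tau,y)=v_0(\tau,y)-\frac12\int_0^\tau\int_{|y'-y|<\tau-\tau'}v(\tau',y')\,\dd q(y')\,\dd\tau',
\]
where $v_0(\tau,y)=\frac12\int_{y-\tau}^{y+\tau}\sqrt A\,f$. As $x-t\geq\gamma$, we have $|q|([x-t,x+t])\leq1$. As $f\geq0$, we have $0\leq v_0\leq v_0(t,x)$ on the cone. So the maximum $v_*$ of $|v|$ on the cone satisfies $v_*\leq v_0(t,x)+v_*/8$, and therefore $v(t,x)\geq\frac67v_0(t,x)$. Since $A\leq1$, the claim follows.
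\end{proof}

\section{The product formula}\label{s:product}

For $z\in K$, let $T_z$ be the self-adjoint contraction of $L^2(m)$ defined by $T_z\chi_k=\chi_k(z)\chi_k$. Thus $T_z=j_\nu(z\sqrt L)$ when $z\in I$. For $f\in\Cc$ put
\[
u_f(x,y)=T_xf(y)=\sum_kc_k(f)\chi_k(x)\chi_k(y).
\]
By \eqref{eq:expansion}, this function is symmetric and continuous on $K\times K$, and smooth on $I\times I$. The formula
\[
\Theta(f,g,h)=\sum_k\|\chi_k\|_2^{-2}\langle f,\chi_k\rangle\langle g,\chi_k\rangle\langle h,\chi_k\rangle
\]
defines a symmetric trilinear form on $L^2(m)$, which is bounded because $|\chi_k|\leq1$. For $f\in\Cc$,
\begin{equation}\label{eq:theta}
\Theta(f,g,h)=\iint u_f(x,y)g(x)h(y)\,\dd m(x)\,\dd m(y)=\int f(z)\langle T_zg,h\rangle\,\dd m(z).
\end{equation}

\subsection{Positivity}

We begin with the case where two of the three variables lie in $X$.

\begin{prop}\label{prop:lower}
Let $\nu=3n$ be sufficiently large. For every $\delta>0$ there is $c>0$, which may depend on $\nu$, such that
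\[
\langle T_zg,h\rangle\geq c\iint_{d(x,y)\leq|z|-\delta}g(x)h(y)\,\dd m(x)\,\dd m(y)
\]
for all $z\in K$ and all nonnegative $g,h\in L^2(X)$. In particular, $\langle T_zg,h\rangle\geq0$.
\end{prop}

\begin{proof}
Let $z\in X$. The term $k=0$ contributes $\|g\|_1\|h\|_1/m(K)$ to $\langle T_zg,h\rangle$. By \eqref{eq:small} and \eqref{eq:kernel}, for large $\nu$ the other terms together contribute at most half of this in absolute value.

Let $z\in I$ with $z\geq\sqrt n/4$, and put $t=z^2/(2\nu)\geq1/96$. By \eqref{eq:gauss}, applied with $s=\sqrt{2t}\,\lambda$,
\[
\sup_{\lambda\geq0}\,(1+\lambda^2)\,\bigl|j_\nu(z\lambda)-\ee^{-t\lambda^2}\bigr|\to0\qquad\text{as }\nu\to\infty,
\]
uniformly in such $z$. So \eqref{eq:kernel} and Lemma \ref{lm:heat} give $\langle T_zg,h\rangle\gtrsim\|g\|_1\|h\|_1$ for large $\nu$.

The case $z=0$ is trivial, so it remains to consider $0<z\leq\sqrt n/4$. By \eqref{eq:factor},
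\[
T_z=\EE\prod_{i=1}^nt_i^{-1}W_{t_i},\qquad t_i=z|\omega_i|/\sqrt n.
\]
Here $t_i\leq1/4$, and $\sum t_i\leq z\leq\nu/2$ by the Cauchy--Schwarz inequality. If we apply the factors to $g$ one at a time, all the resulting functions are supported in $\{|x|\geq\nu/2\}$. By Lemma \ref{lm:wave} and induction they are nonnegative, and
\[
\Bigl\langle\prod_it_i^{-1}W_{t_i}\,g,h\Bigr\rangle\gtrsim_\nu\int_{X^{n+1}}g(y_0)h(y_n)\prod_{i=1}^n\ind_{d(y_{i-1},y_i)<t_i}\,\dd m(y_0)\cdots\dd m(y_n).
\]
The event that $\bigl||\omega_i|-n^{-1/2}\bigr|\leq\delta/n$ for all $i$ has positive probability, and on it $t_i\geq(z-\delta/4)/n$. Suppose that $d(y_0,y_n)\leq z-\delta$, and divide a geodesic from $y_0$ to $y_n$ into $n$ equal parts. If $y_1,\dots,y_{n-1}$ lie within $\delta/(4n)$ of the respective division points, then $d(y_{i-1},y_i)\leq(z-\delta/2)/n<t_i$ for all $i$. The measure of the set of such $(y_1,\dots,y_{n-1})$ has a positive lower bound, independent of $y_0$, $y_n$ and $z$. The estimate follows.
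\end{proof}

We now fix $\nu$ as in Proposition \ref{prop:lower}, and again write $\gamma=(\nu-1)/2$. To deal with variables in $I$ we use the hyperbolic maximum principle of \cite{W,C}, in a version with Dirichlet data at $p$.

\begin{lm}\label{lm:max}
Let $f\in\Cc$, and on $I\times I$ put $v(s,x)=(sx)^\gamma u_f(s,x)$. For $0\leq s\leq x\leq\nu$,
\begin{equation}\label{eq:dalembert}
v(s,x)=v\bigl((s+x-\nu)_+,\nu\bigr)+\frac12\iint_{R(s,x)}Qv,
\end{equation}
where $Q(s',x')=\gamma(\gamma-1)(s'^{-2}-x'^{-2})$ and
\[
R(s,x)=\{(s',x'):s'>0,\ \ x'+s'<x+s,\ \ x-s<x'-s'<2\nu-x-s\}.
\]
If $f\geq0$ on $I$ and $u_f(\cdot,p)\geq0$ on $I$, then $u_f\geq0$ on $I\times I$.
\end{lm}

\begin{proof}
On $I\times I$, the function $u=u_f$ satisfies $u_{ss}+2\gamma u_s/s=u_{xx}+2\gamma u_x/x$. Equivalently, $v_{ss}-v_{xx}=Qv$. Since $\gamma>2$, the extension of $v$ by zero to $s<0$ is $C^2$. In the coordinates $\xi=x+s$ and $\eta=x-s$, the equation reads $-4v_{\xi\eta}=Qv$. Integrating it over $\{\xi'<\xi,\ \eta<\eta'<2\nu-\xi\}$ gives \eqref{eq:dalembert}. Notice that $s'<s$ and $s'<x'<\nu$ on $R(s,x)$, so that $Q>0$ there.

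For the last assertion, add a small positive constant to $f$; this adds the same constant to $u$. So we may assume that $u>0$ where $s=0$ or $x=\nu$. Suppose that $u$ has a zero in the triangle $0\leq s\leq x\leq\nu$, and take one, $(s,x)$, with $s$ minimal. Then $s>0$ and $x<\nu$, so $R(s,x)$ is a nonempty open set, on which $v>0$. By \eqref{eq:dalembert} we get $v(s,x)>0$, a contradiction. The other half of the square follows by symmetry.
\end{proof}

\begin{prop}\label{prop:measures}
There are probability measures $\delta_x*\delta_y$ on $K$, weakly continuous in $(x,y)$, such that $\int f\,\dd(\delta_x*\delta_y)=u_f(x,y)$ for all $f\in\Cc$. They satisfy \eqref{eq:product}.
\end{prop}

\begin{proof}
Let $f\in\Cc$ be nonnegative, and suppose first that it is supported in $X$. By Proposition \ref{prop:lower} and continuity, $u_f\geq0$ on $K\times X$. By symmetry and Lemma \ref{lm:max}, $u_f\geq0$ on $K\times K$. Such functions $f$ are dense among the nonnegative elements of $L^2(X)$. So, by \eqref{eq:theta}, the form $\Theta$ is nonnegative on any three nonnegative functions, one of which is supported in $X$.

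Now let $f\in\Cc$ be any nonnegative function. By what we have just proved and \eqref{eq:theta}, $u_f\geq0$ on $K\times X$. A second application of Lemma \ref{lm:max} gives $u_f\geq0$ on $K\times K$.

As $u_1=1$, the map $f\mapsto u_f$ extends to a positive unital contraction from $C(K)$ to $C(K\times K)$. This gives the measures and their weak continuity. The identity $u_f(x,\cdot)=T_xf$ in $L^2(m)$ persists for continuous $f$, and for $f=\chi_k$ it is \eqref{eq:product}.
\end{proof}

\subsection{Supports}

It remains to verify \ref{A2} and \ref{A4}. For this we compute the supports exactly.

\begin{prop}\label{prop:support}
Let $x,y\in K$ with $|x|\leq|y|$. Then
\[
\supp(\delta_x*\delta_y)=\begin{cases}\overline B(y,|x|)&\text{if } x\in I,\\ \{z\in K:|z|\geq d(x,y)\}&\text{if } x\in X.\end{cases}
\]
\end{prop}

\begin{proof}
Suppose first that $x,y\in X$. In \eqref{eq:theta}, let $g$ and $h$ be probability densities on $X$ that concentrate at $x$ and $y$, so that $\Theta(f,g,h)\to u_f(x,y)$. If $f$ is supported in $\{|z|<d(x,y)\}$, which is a subset of $I$, then $u_f(x,y)=0$ by finite propagation speed. If instead $f\geq0$ is positive at a point $z$ with $|z|>d(x,y)$, then $u_f(x,y)>0$ by Proposition \ref{prop:lower}. This proves the second formula.

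Let now $x\in I$. By finite propagation speed, the support is contained in $\overline B(y,x)$. For the opposite inclusion we may assume that $x>0$. By \eqref{eq:dalembert} and symmetry, whenever $s\in I$ and $s+x>\nu$,
\begin{equation}\label{eq:shift}
\delta_s*\delta_x\geq\kappa(s)\,\delta_{s+x-\nu}*\delta_p,\qquad\kappa(s)=\Bigl(\frac{\nu(s+x-\nu)}{sx}\Bigr)^\gamma>0.
\end{equation}

Suppose that $y\in X$. As supports are closed, it suffices to show that $u_f(x,y)>0$ when $z\in B(y,x)\setminus\{p\}$ and $f\in\Cc$ is a nonnegative function, supported near $z$, with $f(z)>0$. If $z\in X$, this follows from Proposition \ref{prop:lower}, applied to $\langle T_xf,h\rangle$ with $h$ concentrating at $y$. If $z\in I$, then $z+x-\nu>d(p,y)$, and we may assume that $f$ is supported in $(\nu-x,\nu)$. Define $\tilde f\in\Cc$ by requiring $\tilde f\,\dd m$ to be the image of $\kappa f\,\dd m$ under $s\mapsto s+x-\nu$. For nonnegative $g\in\Cc$, inequality \eqref{eq:shift} gives
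\[
\langle T_xf,g\rangle=\int f(s)u_g(s,x)\,\dd m(s)\geq\int\tilde f(s)u_g(s,p)\,\dd m(s)=\langle T_p\tilde f,g\rangle.
\]
Hence $u_f(x,y)\geq u_{\tilde f}(p,y)$, and the right-hand side is positive by the first part of the proof.

Finally, suppose that $y\in I$. Let $y-x<z<\min\{x+y,2\nu-x-y\}$, and let $f\in\Cc$ be nonnegative with $f(z)>0$. Then $u_f>0$ near $(0,z)$, hence on an open subset of $R(x,y)$. So $u_f(x,y)>0$ by \eqref{eq:dalembert}, and $z$ belongs to the support. If $x+y\leq\nu$, these points are dense in $\overline B(y,x)$. If $x+y>\nu$, the rest of the ball is $\overline B(p,x+y-\nu)$, and this set is contained in the support by \eqref{eq:shift} and the previous case.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:precise}]
The assertions about the spectrum are in Proposition \ref{prop:eigen}. Extend the operation of Proposition \ref{prop:measures} to all measures by integration, so that \ref{A1} holds. By \eqref{eq:product}, each functional $\mu\mapsto\int\chi_k\,\dd\mu$ is multiplicative. By \eqref{eq:expansion}, these functionals separate measures. So $*$ is associative and commutative, with identity $\delta_0$.

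By Proposition \ref{prop:support}, we have $0\in\supp(\delta_x*\delta_y)$ if and only if $x=y$. This is \ref{A4} for the trivial involution. In a geodesic space, the Hausdorff distance between $\overline B(y,r)$ and $\overline B(y',r')$ is at most $d(y,y')+|r-r'|$. Moreover, the set $\{|z|\geq r\}$ depends continuously on $r\in[0,\nu]$. So the support is continuous on each of the two closed sets of pairs $(x,y)$ in Proposition \ref{prop:support}. These two sets and their images under the exchange of $x$ and $y$ cover $K\times K$, and \ref{A2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition is necessary by Proposition \ref{prop:necessity}. A circle is a group, with any prescribed point as identity. If $e$ is a leaf of a graph $K$, we apply Theorem \ref{thm:precise} with $(X,p)=(K,e)$, and transport the structure by a homeomorphism from $(K_\nu,0)$ to $(K,e)$.
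\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} A. Achour and K. Trim\`eche, \emph{Op\'erateurs de translation g\'en\'eralis\'ee associ\'es \`a un op\'erateur diff\'erentiel singulier sur un intervalle born\'e}, C. R. Acad. Sci. Paris S\'er. A \textbf{288} (1979), 399--402.

\bibitem{BaH} D. Bakry and N. Huet, \emph{The hypergroup property and representation of Markov kernels}, S\'eminaire de Probabilit\'es XLI, Lecture Notes in Math. 1934, Springer, 2008, 295--347; arXiv:math/0601605.

\bibitem{BL} G. Berkolaiko and W. Liu, \emph{Simplicity of eigenvalues and non-vanishing of eigenfunctions of a quantum graph}, J. Math. Anal. Appl. \textbf{445} (2017), 803--818.

\bibitem{BH} W. R. Bloom and H. Heyer, \emph{Harmonic Analysis of Probability Measures on Hypergroups}, de Gruyter, 1995.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

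\bibitem{C} H. Ch\'ebli, \emph{Op\'erateurs de translation g\'en\'eralis\'ee et semi-groupes de convolution}, Th\'eorie du potentiel et analyse harmonique, Lecture Notes in Math. 404, Springer, 1974, 35--59.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Semi-classical measures on quantum graphs and the Gau\ss\ map of the determinant manifold}, Ann. Henri Poincar\'e \textbf{16} (2015), 347--364.

\bibitem{F} L. Friedlander, \emph{Genericity of simple eigenvalues for a metric graph}, Israel J. Math. \textbf{146} (2005), 149--156.

\bibitem{G} G. Gasper, \emph{Banach algebras for Jacobi series and positivity of a kernel}, Ann. of Math. (2) \textbf{95} (1972), 261--280.

\bibitem{J} R. I. Jewett, \emph{Spaces with an abstract convolution of measures}, Adv. Math. \textbf{18} (1975), 1--101.

\bibitem{K} J. F. C. Kingman, \emph{Random walks with spherical symmetry}, Acta Math. \textbf{109} (1963), 11--53.

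\bibitem{M} C. Markett, \emph{Product formulas and convolution structure for Fourier--Bessel series}, Constr. Approx. \textbf{5} (1989), 383--404.

\bibitem{O} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem{Sch} A. L. Schwartz, \emph{Classification of one-dimensional hypergroups}, Proc. Amer. Math. Soc. \textbf{103} (1988), 1073--1081.

\bibitem{SGY} R. Sousa, M. Guerra and S. Yakubovich, \emph{Product formulas and convolutions for two-dimensional Laplace--Beltrami operators: beyond the trivial case}, arXiv:2006.14522.

\bibitem{V} M. Voit, \emph{Hypergroups on two-dimensional tori}, Semigroup Forum \textbf{76} (2008).

\bibitem{W} H. F. Weinberger, \emph{A maximum property of Cauchy's problem}, Ann. of Math. (2) \textbf{64} (1956), 505--513.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.

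\bibitem{Z} Hm. Zeuner, \emph{One-dimensional hypergroups}, Adv. Math. \textbf{76} (1989), 1--18.

\end{thebibliography}

\end{document}
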